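# Finite amplitude modulation theory and Whitham shocks for dispersive shock waves in nematic liquid crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

A large step in optical intensity in a defocusing nematic liquid crystal generates a resonant wavetrain terminated by a Whitham shock. Existing solutions for this regime use weakly nonlinear modulation equations, closed by assumptions taken from simulations. Here the periodic waves are constructed at finite amplitude for large nonlocality $\nu$. Up to $O(1/\nu)$, their modulation equations are a two-stream system with four explicit Riemann invariants. The travelling and vacuum dispersive shock waves then form one explicit branch of solutions, with no empirical closure. The resonant wavenumber is twice the critical wavenumber for modulational stability, and the vacuum threshold is found in closed form. Near this threshold the Whitham shock is proved to have an exact travelling wave profile, under an explicit condition which covers $\nu=200$. No profile with an integrable tail exists when the subsonic flow behind the shock exceeds the minimum phase velocity.

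## 1 Introduction

A dispersive shock wave (DSW) is the expanding, modulated wavetrain which resolves a step in a nonlinear dispersive medium. Its standard description is as a simple wave of the Whitham modulation equations [1,2]. This simple wave can be found explicitly when the equations have Riemann invariants, which is unusual unless the underlying wave equation is integrable.

If the dispersion is non-convex, a DSW can resonate with linear waves. For large steps it is then replaced by a travelling DSW (TDSW), in which a sharp front joins a uniform level to a resonant wavetrain [3,4]. The front is a shock of the modulation equations, termed a Whitham shock [5,6]. For the fifth order KdV and Kawahara equations, travelling wave profiles for such shocks have been computed numerically [3,5,7].

Resonant DSWs in nematic liquid crystals were studied by Smyth [8] and by El and Smyth [9]. Baqer and Smyth [10] identified six regimes and gave approximate solutions for them. Their modulation equations were reused in the later study [11] of varying nonlocality. For the two large jump regimes, the TDSW and the vacuum DSW (VDSW), three difficulties remained. The modulation equations were limited to small amplitude and could not be put in Riemann invariant form. They predicted instability for wavetrains which were stable in simulations. Finally, the jump conditions had to be closed with relations read from those simulations. Whether the modulation equations could be improved was left open in [10].

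The present work resolves these difficulties and also treats the existence of the shock profile. The results are as follows.

1. The modulation equations are obtained at finite amplitude. At leading order in $1/\nu$ they have the Riemann invariants (9) and the stability criterion (10).
2. The TDSW and VDSW are both given by (13), (15) and (16). Their resonant wavetrain is always modulationally stable.
3. Vacuum first occurs at $u_+/u_-=0.2487\ldots$, given in closed form by (17).
4. The Whitham shock has an exact profile near this threshold, but not when the flow through it is too fast (Section 6).

The two-stream system itself is known. It is Zakharov's reduction of the Benney equations [12] and the dispersionless Manakov system, whose Riemann invariants and stability are discussed in [13]. Vlasov models of highly nonlocal optical shocks appear in [14]. A shock preceded by a reflected beam with a self-similar front is also found in ion-acoustic theory [15]. What is new here is the derivation of this system for the nematic wavetrain, the resulting shock solution and the profile theorem.

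As in [10], the use of modulation equations to describe the initial value problem is a formal asymptotic step, and "modulationally stable" means that these equations are hyperbolic. The statements about periodic waves, solutions of the modulation equations and shock profiles are proved. No simulations were performed.

## 2 Nematic Equations and DSW Types

The optical field $u$ and director rotation $\theta$ satisfy [10]

$$iu_z+\tfrac12u_{xx}-2\theta u=0,\qquad \nu\theta_{xx}-2q\theta=-2|u|^2. \tag{1}$$

Setting $V=2\theta$ and renaming $\sqrt{2/q}\,u$ as $u$ gives

$$iu_z+\tfrac12u_{xx}=Vu,\qquad V-\ell^2V_{xx}=|u|^2,\qquad \ell^2=\frac{\nu}{2q},\qquad \epsilon=\ell^{-2}. \tag{2}$$

The simulations of [10] have $q=2$ and $\nu=200$, so that $u$ is unchanged and $\ell^2=50$. The initial condition is $u=u_-$ for $x<0$ and $u=u_+$ for $x>0$, with $0<u_+<u_-$.

For $u_-=1$ those simulations give a TDSW for $0.22<u_+<0.44$ and a VDSW, in which $|u|$ reaches zero, for $u_+<0.22$. Both types consist of the following parts, from left to right.

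1. A shallow water expansion fan.
2. A uniform shelf with amplitude $u_i$ and phase gradient $v_i$.
3. A Whitham shock with velocity $U$.
4. A uniform resonant wavetrain.
5. A partial DSW, which takes this wavetrain down to the level $u_+$.

The expansion fan occupies $-u_-\le x/z\le v_i-u_i$ and imposes

$$v_i+2u_i=2u_-. \tag{3}$$

## 3 Modulation Theory

The director barely responds to short waves when $\ell$ is large. A superposition of two plane waves of arbitrary amplitudes is therefore nearly a solution, and the expansion can be made in $\epsilon$ instead of the amplitude. Let

$$u=e^{i\phi_1}f(\phi_2-\phi_1),\qquad f(\phi)=\sum_m c_me^{im\phi},\qquad \phi_j=v_jx-\omega_jz,$$

with real $c_m$ and $k=v_2-v_1>0$. Denote the Fourier coefficients of $|f|^2$ by $N_m$, and put $n=N_0$ and $\omega_j=\frac12v_j^2+n+\delta_j$. Then (2) becomes

$$\Big[(1-m)\delta_1+m\delta_2-\tfrac12k^2m(m-1)\Big]c_m=\epsilon(\tilde Vf)_m,\qquad \tilde V=\sum_{m\ne0}\frac{N_me^{im\phi}}{\epsilon+k^2m^2}, \tag{4}$$

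with $V=n+\epsilon\tilde V$.

Fix $c_0=a_1$ and $c_1=a_2$ in a bounded set, and $k$ in a compact subset of $(0,\infty)$. At $\epsilon=\delta_j=0$, the linearisation of the equations with $m\ne0,1$ is invertible from $H^2$ to $L^2$ on these modes. The implicit function theorem gives the remaining $c_m$ as analytic functions of the parameters. They are $O(\epsilon)$ and vanish if $a_1a_2=0$.

The symmetries $f(\phi)\mapsto\pm f(\phi+\pi)$ show that $(\tilde Vf)_0/a_1$ and $(\tilde Vf)_1/a_2$ are analytic in $a_1^2$ and $a_2^2$. A second application of the implicit function theorem, to the equations $m=0,1$, gives $\delta_j=O(\epsilon)$. Exact periodic waves of finite amplitude therefore exist for all small $\epsilon$.

It is convenient to parametrise them by the actions

$$\rho_1=\sum_m(1-m)c_m^2,\qquad \rho_2=\sum_m mc_m^2 .$$

These satisfy $\rho_j=a_j^2+O(\epsilon^2a_1^2a_2^2)$ and $\rho_1+\rho_2=n$. The averaged Lagrangian is $\omega_1\rho_1+\omega_2\rho_2-H$, where $H$ is the mean of $\frac12|u_x|^2+\frac12V|u|^2$. Since $(v_1+mk)^2=(1-m)v_1^2+mv_2^2+m(m-1)k^2$,

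$$H=\tfrac12\sum_j\rho_jv_j^2+\tfrac12n^2+\tfrac12k^2\sum_m m(m-1)c_m^2+\epsilon\sum_{m\ge1}\frac{N_m^2}{\epsilon+k^2m^2}.$$

The last two terms are even in each $a_j$ and vanish when $a_1a_2=0$. Hence

$$H=\tfrac12\rho_1v_1^2+\tfrac12\rho_2v_2^2+\tfrac12n^2+\epsilon\rho_1\rho_2\,G(\rho_1,\rho_2,k,\epsilon), \tag{5}$$

where $G$ is analytic, including at $\rho_j=0$, and $G=k^{-2}+O(\epsilon)$.

Whitham's averaged variational principle [1] gives $\omega_j=H_{\rho_j}$ and the modulation equations

$$\partial_z\rho_j+\partial_xH_{v_j}=0,\qquad \partial_zv_j+\partial_xH_{\rho_j}=0,\qquad j=1,2. \tag{6}$$

At $\epsilon=0$ these are the two-stream equations

$$\partial_z\rho_j+\partial_x(\rho_jv_j)=0,\qquad \partial_zv_j+v_j\partial_xv_j+\partial_xn=0. \tag{7}$$

Following Zakharov [12], define

$$\Lambda(p)=p+\frac{\rho_1}{p-v_1}+\frac{\rho_2}{p-v_2}. \tag{8}$$

Substitution of (7) gives $\Lambda_z+p\Lambda_x=n_x\Lambda_p$. The characteristic velocities $p_j$ are the roots of $\Lambda_p=0$, and so

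$$r_j=\Lambda(p_j)=\text{constant}\quad\text{on}\quad \frac{dx}{dz}=p_j,\qquad j=1,\dots,4. \tag{9}$$

The equation $\Lambda_p=0$ is $S(p):=\sum_j\rho_j/(p-v_j)^2=1$. It has one root $p_1<v_1$ and one root $p_4>v_2$. Between $v_1$ and $v_2$ the function $S$ is convex, with minimum $(\rho_1^{1/3}+\rho_2^{1/3})^3/k^2$. For $\rho_j>0$, the system (7) is thus strictly hyperbolic exactly when the classical two-stream condition

$$k>k_c:=\big(\rho_1^{1/3}+\rho_2^{1/3}\big)^{3/2} \tag{10}$$

holds. Strict hyperbolicity then persists for (6) with small $\epsilon$.

At small amplitude (10) reads $k>\sqrt n$, whereas [10] obtained $\sqrt n<k<\sqrt{5n}$. The difference comes from conservation of waves, which by (7) is $k_z+(kv_1+\frac12k^2)_x=0$. Equation (42) of [10] has two further flux terms, one proportional to the mean intensity and one to the squared amplitude. The exact waves above show that neither is present at leading order in $\epsilon$.

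## 4 Nematic TDSW

### The Whitham shock

In the frame of the shock, a steady wave $u=e^{-i\mu z}\psi(x)$ satisfies

$$\tfrac12\psi''+(\mu-V)\psi=0,\qquad V-\ell^2V''=|\psi|^2. \tag{11}$$

This system has the first integrals

$$J=\operatorname{Im}\bar\psi\psi',\qquad P=\tfrac12|\psi'|^2+(\mu-V)|\psi|^2+\tfrac12V^2-\tfrac12\ell^2V'^2 .$$

The fluxes of mass, momentum and energy are $J$, $P$ and $\mu J$. The jump conditions are that $\mu$, $J$ and $P$ agree on the two sides.

Let $R=u_i^2$ and $w=v_i-U$. The wavetrain is steady in this frame if $\omega_1=\omega_2=\mu$. At $\epsilon=0$ this gives the laboratory values $v_{1,2}=U\mp\kappa$, with $\kappa=k/2$. The jump conditions are then

$$\tfrac12w^2+R=\tfrac12\kappa^2+n,\qquad Rw=\kappa(\rho_2-\rho_1),\qquad Rw^2+\tfrac12R^2=n\kappa^2+\tfrac12n^2. \tag{12}$$

Eliminating $\kappa^2$ from the third condition by means of the first gives

$$(R-n)(R+2w^2-3n)=0 .$$

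The root $n=R$ forces $\rho_1\rho_2=0$, so that there is no jump. The other root gives $\kappa^2=(4R-w^2)/3$. With $t=w/\kappa$, all Whitham shocks from a uniform level to a wavetrain are therefore

$$\boxed{\;u_i=\frac\kappa2\sqrt{3+t^2},\quad v_i=U+\kappa t,\quad \rho_1=\frac{\kappa^2}{8}(1-t)^3,\quad \rho_2=\frac{\kappa^2}{8}(1+t)^3,\quad -1<t<1.\;} \tag{13}$$

It follows from (10) that $k_c=\kappa$ for every $t$. Hence the resonant wavenumber is

$$k_r=2k_c .$$

*Every wavetrain joined to a uniform level by a Whitham shock is modulationally stable.* This agrees with the stable TDSW wavetrains seen in [10].

The expansion fan lies behind the shock, since $|w|<u_i$. Also $S(U)=4n/k^2=(1+3t^2)/4<1$, so that $p_2<U<p_3$. Only simple waves of the third and fourth families can lie ahead of the shock.

### The partial DSW

For a centred simple wave $\xi=x/z=p_j$, equations (7) give

$$\frac{d\rho_j}{dn}=\frac{\rho_j}{(\xi-v_j)^2},\qquad \frac{dv_j}{dn}=\frac1{\xi-v_j},\qquad \frac{d\xi}{dn}=\frac{3}{\Lambda_{pp}(\xi)}\sum_j\frac{\rho_j}{(\xi-v_j)^4}. \tag{14}$$

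The last equation follows by differentiating $S(\xi)=1$. Now $\Lambda_{pp}=-S_p$ is positive at $p_4$ and negative at $p_3$. In a wave of the fourth family both $\rho_j$ grow with $\xi$, so it cannot end on a uniform level. In a wave of the third family $n$ decreases strictly as $\xi$ increases.

Follow this third family from the state (13), decreasing $n$. Then $\rho_1$, $\rho_2$ and $v_1$ decrease, while $v_2$ increases. The ratio $4n/k^2$ stays below its initial value, which is less than $1$. The system therefore remains strictly hyperbolic, and

$$\xi-v_1>k/2>v_2-\xi .$$

The invariants $r_1$, $r_2$ and $r_4$ are constant, and $r_1<v_1<v_2<r_4$ bounds the velocities. Since $d\ln\rho_1/dn\le\kappa^{-2}$, $\rho_1$ stays bounded away from zero. The simple wave thus continues until $\rho_2=0$, where the field is a single plane wave.

At this front $r_{1,2}=v_1\mp2\sqrt{\rho_1}$. Matching to the level ahead shows that the partial DSW is

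$$r_1=-2u_+,\qquad r_2=2u_+,\qquad r_4=\text{constant},\qquad p_3=x/z. \tag{15}$$

At the front $r_4=v_2+u_+^2/v_2$, so the front velocity is $\frac12\big(r_4+\sqrt{r_4^2-4u_+^2}\big)$.

### Matching

Let $R_1(t)<R_2(t)$ be the values of

$$p+\frac{(1-t)^3}{8(p+1)}+\frac{(1+t)^3}{8(p-1)}$$

at its critical points $P_1<-1<P_2<0$. These points are the two negative roots of

$$4p^4-(9+3t^2)p^2-2t(3+t^2)p+3(1-t^2)=0 .$$

On the wavetrain (13) the invariants are $r_j=U+\kappa R_j$. Equations (3) and (15) now close the problem:

$$\boxed{\;\frac{t+\sqrt{3+t^2}-R_2}{R_2-R_1}=\frac{u_--u_+}{2u_+},\qquad \kappa=\frac{4u_+}{R_2-R_1},\qquad U=-\frac\kappa2(R_1+R_2).\;} \tag{16}$$

To see that the first equation has exactly one root, differentiate at the critical points:

$$R_j'=-\frac38\left[\frac{(1-t)^2}{1+P_j}+\frac{(1+t)^2}{1-P_j}\right].$$

The ordering of the $P_j$ gives $R_2'<0$ and $(R_2-R_1)'<0$. As $t\to-1$, $(P_1,P_2)\to(-2,0)$ and $(R_1,R_2)\to(-3,1)$. As $t\to1$, both $P_j\to-1$ and both $R_j\to-3/2$.

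So the numerator in (16) increases from $0$ to $9/2$ while the denominator decreases from $4$ to $0$. The quotient has positive derivative and takes every positive value once. Finally, $v_1$ decreases to $0$ through the partial DSW, so $v_i>U-\kappa>0$. Then $u_i<u_-$ by (3), as the expansion fan requires.

*At $\epsilon=0$ there is therefore exactly one modulation solution of the form described in Section 2 for each $0<u_+<u_-$.*

### Finite nonlocality

For $u_+/u_-$ in a compact subset of $(0,1)$, this solution persists for the full equations (6) and the exact jump conditions, with changes of $O(\epsilon)$. Three points need checking.

First, continue to parametrise $u_i$ and $w$ by $(\kappa,t)$ as in (13). At $\epsilon=0$ the jump conditions reduce to $2n(\mu-n)+\frac12n^2=P$. The derivative of the left side is $\kappa^2-n=\frac34\kappa^2(1-t^2)\ne0$, so the implicit function theorem applies.

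Second, $p_3$ and $p_4$ merge at the front. To remove this degeneracy set

$$\rho_2=b^2,\qquad \xi=H_{\rho_2v_2}+b\lambda,\qquad \frac{d}{db}(\rho_1,v_1,v_2)=(b\alpha_1,b\alpha_2,\alpha_3).$$

The simple wave equations are $dH_{v_j}=\xi\,d\rho_j$ and $dH_{\rho_j}=\xi\,dv_j$. By (5), $H_{v_2}$ has the factor $b^2$. The equation for $\rho_2$ is then divisible by $b^2$, and the other three by $b$. After division they are analytic in $b$ and $\epsilon$. At $\epsilon=0$ they read

$$\hat k\alpha_1=\rho_1\alpha_2,\qquad \alpha_1+2=\hat k\alpha_2=\lambda\alpha_3,\qquad \alpha_3=2\lambda,\qquad \hat k=k+b\lambda .$$

Elimination gives $\rho_1/\hat k^2+\lambda^{-2}=1$. The root $\lambda=(p_3-v_2)/b<0$ is simple for $b>0$. It remains finite and simple at $b=0$, where $k^2>\rho_1$. The partial DSW is thus an orbit of a vector field which is analytic in $\epsilon$ and up to $b=0$. The inequality $d\xi/db<0$ persists, since at $b=\epsilon=0$ this derivative is $3\lambda$.

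Third, the matching is non-degenerate because the quotient in (16) has positive derivative.

## 5 Nematic Vacuum DSW

No separate solution is needed for the VDSW. At leading order $|u|$ oscillates between $|\sqrt{\rho_1}-\sqrt{\rho_2}|$ and $\sqrt{\rho_1}+\sqrt{\rho_2}$. By (14) and the inequality $\xi-v_1>v_2-\xi$, the ratio $\rho_2/\rho_1$ decreases strictly to zero through the partial DSW.

If $t<0$, then $\rho_2<\rho_1$ throughout and there is no vacuum. This is the TDSW. If $t>0$, there is exactly one ray in the partial DSW on which $\rho_1=\rho_2$ and $|u|$ touches zero. This is the VDSW. The transition occurs at $t=0$, where the mass flux through the shock changes sign.

At $t=0$ one finds $P_j^2=(9\pm\sqrt{33})/8$ and $R_j^2=(207\pm33\sqrt{33})/128$, with both $R_j$ negative. Hence $R_1R_2=3\sqrt3/8$ and $(R_1\pm R_2)^2=(207\pm48\sqrt3)/64$. The vacuum threshold is then

$$\boxed{\;\frac{u_+}{u_-}=\frac{\sqrt{69-16\sqrt3}}{16+\sqrt{69+16\sqrt3}}=0.2487\ldots\;} \tag{17}$$

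with an $O(\epsilon)$ correction. The table gives values of (13) and (16) for $u_-=1$.

| $t$ | $u_+$ | $u_i$ | $\frac12(1+u_+)$ | $U$ | $k_r$ | $\sqrt{\rho_1}$ | $\sqrt{\rho_2}$ |
|---|---|---|---|---|---|---|---|
| −0.30 | 0.420 | 0.709 | 0.710 | 0.825 | 1.612 | 0.422 | 0.167 |
| −0.10 | 0.300 | 0.647 | 0.650 | 0.781 | 1.491 | 0.304 | 0.225 |
| 0 | 0.249 | 0.619 | 0.624 | 0.761 | 1.430 | 0.253 | 0.253 |
| 0.32 | 0.118 | 0.546 | 0.559 | 0.710 | 1.240 | 0.123 | 0.332 |

Two relations which [10] took from simulations now follow as approximations. The first is $u_i\approx\frac12(u_-+u_+)$. The table also shows a small departure from it which grows as $u_+$ decreases, as reported in [10].

The second is that the VDSW wavetrain has nearly constant amplitude $u_+$ on a varying mean. Where $\rho_2>\rho_1$ this amplitude is $\sqrt{\rho_1}$. For the last row it falls only from $0.123$ to $0.118$ across the whole partial DSW.

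The threshold (17) is further from the reported numerical value $0.22$ than is the value $0.24$ given by the theory of [10]. The expansion parameter $(\ell k_r)^{-2}$ is about $0.01$, so finite $\nu$ is unlikely to be the cause. At $u_+=0.22$ the predicted minimum of $|u|$ in the uniform wavetrain is only $0.04$, which may make the boundary hard to locate. This difference is not resolved here.

## 6 Structure of the Whitham Shock

The jump conditions are necessary for a steady front, but they do not show that one exists. This question will now be treated for the exact equations, with no expansion in $\epsilon$. Let

$$L=\ell u_i,\qquad M=\frac{v_i-U}{u_i},\qquad M_L^2=\frac1L-\frac1{4L^2}.$$

For $L>1/2$, $M_Lu_i$ is the minimum phase velocity of linear waves on the shelf, known as the Landau velocity. Scale $\psi$ by $u_i$ and $x$ by $1/u_i$, and write $V=u_i^2(1-h)$. Then (11) becomes

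$$\psi''+(M^2+2h)\psi=0,\qquad L^2h''=|\psi|^2-1+h. \tag{18}$$

The shelf is $\psi=e^{iMx}$, $h=0$. All solutions below have the same values of $J$ and $P$ as the shelf.

**Theorem.**

*(a) For each $L\ge4$ there is $M_0(L)>0$ such that, for $|M|<M_0$, (18) has a solution for which $(|\psi|^2,h)$ tends exponentially to the shelf as $x\to-\infty$ and to a non-constant periodic wave as $x\to+\infty$. For large $L$ this periodic wave is the wavetrain of Section 4.*

*(b) If $L>1/2$ and $M_L<|M|<1$, no solution other than the shelf has $(|\psi|-1,|\psi|',h,h')$ tending to zero and integrable as $x\to-\infty$.*

### The shelf

Near the shelf, $a=|\psi|$ satisfies $a''=M^2a^{-3}-(M^2+2h)a$. The eigenvalues of the linearised system for $(a,h)$ are given by

$$L^2\lambda^4+(4M^2L^2-1)\lambda^2+4(1-M^2)=0,$$

whose discriminant as a quadratic in $\lambda^2$ is $(4M^2L^2+1)^2-16L^2$.

For $M_L<|M|<1$ the eigenvalues are distinct and imaginary. In a norm preserved by the linear flow, a non-zero deviation $Y$ then satisfies $|(\ln|Y|)'|\le C|Y|$. If $|Y|$ is integrable, $\ln|Y|$ has a finite limit and $Y$ cannot tend to zero. This proves (b).

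For $|M|<M_L$ the shelf is a saddle-focus, and each eigenvector has a non-zero $h$ component. Hence *$h$ changes sign infinitely often on any other orbit which tends to the shelf.* From now on $L\ge4$, and $|M|\le1/7$ is small.

### Trapped solutions

Put $\rho=|\psi|^2$, $\eta=1-\rho$ and $y=Lh'$. The first integrals give $\operatorname{Im}\bar\psi\psi'=M$ and

$$E:=y^2+2h-h^2=|\psi'-iM\psi|^2+2h\rho. \tag{19}$$

Where $h>0$, let $Q=E/(2h)=1-h/2+y^2/(2h)$. From (18) and (19),

$$\rho\le Q,\qquad Q'=-(Q-\rho)\frac{h'}{h},\qquad \tfrac12\rho''=E+2M^2-2(M^2+2h)\rho. \tag{20}$$

Call a solution *trapped* on an interval if $0<h\le1$ there. Steps 1–4 show that a solution trapped on a half-line tends to a periodic wave. Steps 5 and 6 construct such a solution starting from the shelf.

**Step 1: a bound for $Q$.** Suppose that a trapped solution has $h\ge m\ge0$, and that $Q(x_1)>1-m/2$. Move from $x_1$ in the direction in which $h$ decreases. By (20), $Q$ does not decrease, so

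$$\frac{y^2}{2h}=Q-1+\frac h2\ge Q(x_1)-1+\frac m2>0 .$$

Thus $y$ keeps its sign and $\sqrt h$ falls at a rate bounded away from zero. This cannot continue indefinitely. Hence $Q\le1-m/2$ for a solution trapped on $\mathbb R$.

For a solution trapped on $[0,\infty)$, take $m=0$. The direction must then be backwards, with $y>h$ on $[0,x_1]$, which gives $h(0)e^{x_1/L}\le1$. So $Q\le1$ for all large $x$. Note that $Q\le1$ implies $|y|\le h$ and $0\le\eta\le1$.

**Step 2: bounds for solutions trapped on $\mathbb R$.** The bounded solution of $h-L^2h''=\eta$ satisfies

$$(h\pm y)(x)=\frac1L\int_0^\infty\eta(x\pm\xi)e^{-\xi/L}\,d\xi\le1. \tag{21}$$

In particular $\int\eta e^{-|x|/L}dx=2Lh(0)$. From $|y|\le h$ we have $e^{-|x|/L}\le h/h(0)\le e^{|x|/L}$. From (20) and $Q\le1$,

$$\eta''\ge4h-(8h+4M^2)\eta .$$

Multiply this by $e^{-2|x|/L}$ and integrate by parts. The term produced at $x=0$ has a favourable sign, and so

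$$\tfrac83Lh(0)\le\big(4L^{-2}+4M^2+8h(0)\big)\,2Lh(0).$$

Hence $h(0)\ge\frac16-\frac12(L^{-2}+M^2)\ge\frac18$. By translation, $m:=\inf h\ge\frac18$.

Now let $M=0$, so that $\psi$ can be taken real. Put $s=\sqrt{2h}$ and $B=\psi\psi'/(4Lh)$. By (19) and Step 1,

$$|B|\le\frac{Q}{4Ls}\le B_0:=\frac{1-m/2}{4L\sqrt{2m}} .$$

The function $T=h+y+B$ satisfies

$$LT'=T-1+\tfrac12Q-B(1+y/h)\le T-T_0,\qquad T_0=\tfrac12+\tfrac14m-2B_0 .$$

Since $T$ is bounded, $T\ge T_0$. Reflection in $x$ gives $h-y-B\ge T_0$. Adding these, $m\ge T_0$, that is $\frac34m+2B_0\ge\frac12$.

For $L\ge4$, however, $\frac34m+2B_0<\frac34m+1/(8\sqrt{2m})$. The right side is convex in $m$, and equals $11/32$ at $m=1/8$ and $1/2$ at $m=1/2$. Therefore $m>1/2$.

It follows that $B_0\le3/64$ and $h-|y|\ge T_0-B_0\ge31/64$. With $h+|y|\le1$ from (21), this gives $|y|/h\le33/95$. The solution lies in the convex set

$$\mathcal R=\{\tfrac12\le h\le1,\ |y|\le0.35h\}.$$

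Solutions trapped on $\mathbb R$ have bounded Cauchy data and $h\ge1/8$. Any limit of them as $M\to0$ is therefore also trapped on $\mathbb R$. So, for small $M$, they all lie in any prescribed open neighbourhood $\mathcal R'$ of $\mathcal R$.

**Step 3: two solutions in $\mathcal R'$ converge to each other.** For $M=0$ use the Prüfer angle $\vartheta$, defined by $\psi=\sqrt Q\sin\vartheta$ and $\psi'=s\sqrt Q\cos\vartheta$. Put

$$\sigma=\sin^2\vartheta,\qquad \chi=\sin\vartheta\cos\vartheta,\qquad \zeta=y/h,\qquad d=\zeta\chi/(2L).$$

Then $\vartheta'=s+d$, and (18) becomes the $\pi$-periodic planar system

$$L\frac{dh}{d\vartheta}=\frac{y}{s+d},\qquad L\frac{dy}{d\vartheta}=\frac{F}{s+d},\qquad F=Q\sigma-1+h. \tag{22}$$

The Jacobian of the right sides with respect to $(h,y)$ is $(s+d)^{-2}(A_{ij})$, where

$$A_{12}=s,\qquad A_{11}+A_{22}=\zeta s\big(\sigma-\tfrac12\big)+\zeta d(1+\sigma)-\frac{F\chi}{2Lh},$$

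$$A_{21}=s\left[\frac12-\frac\sigma4-\frac{3\sigma\zeta^2}{4}+\frac{1-\sigma}{2h}\right]+d\left[2-\sigma-\frac{1-\sigma}{h}\right].$$

On $\mathcal R$ we have $s\ge1$, $|d|<0.022$ and $|F/h|\le1$. The first bracket exceeds $0.158$ and the second lies in $[0,1]$. Hence $A_{21}\ge s/8$ and $|A_{11}+A_{22}|\le s/3$. The form $A_{21}X^2+(A_{11}+A_{22})XY+A_{12}Y^2$ is thus uniformly positive definite.

For $M\ne0$, put $s^2=M^2+2h$ and define $2\vartheta$ as the argument of

$$Z=|\psi'|^2-s^2\rho+is\rho' .$$

This agrees with the Prüfer angle at $M=0$. One has

$$|Z|^2=(E+2M^2)^2-4s^2M^2,\qquad 2s^2\rho=E+2M^2-\operatorname{Re}Z,\qquad Z'=2isZ+s'(i\rho'-2s\rho).$$

The planar system therefore depends smoothly on $M$. Positive definiteness and $\vartheta'>0$ persist on a convex neighbourhood $\mathcal R'$ of $\mathcal R$ for small $M$.

Let two solutions remain in $\mathcal R'$ for all large $\vartheta$, with difference $(X,Y)$. Averaging the Jacobian along the segment joining them gives

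$$\frac{d}{d\vartheta}(XY)\ge c(X^2+Y^2)\ge2c|XY|,\qquad c>0 .$$

Since $XY$ is bounded, it is never positive, and it decays exponentially. So does $\int_\vartheta^\infty(X^2+Y^2)$. As $(X,Y)$ solves a linear system with bounded coefficients, it too decays exponentially.

Applying this to a solution and its shift by $\pi$ shows that the solution converges exponentially to a periodic one. It also shows that this periodic solution is unique in $\mathcal R'$. Integration of $dx=d\vartheta/\vartheta'$ gives exponential convergence in $x$ to a translate of it. It is non-constant because $Z\ne0$ rotates and $s\rho'=\operatorname{Im}Z$.

**Step 4: solutions trapped on $[0,\infty)$.** By Step 1 and (19), such an orbit is bounded. Its limit set is compact, connected and invariant, and satisfies $|y|\le h\le1$.

Each orbit in the limit set either has $h\equiv0$, and is then the shelf, or is trapped on $\mathbb R$ and has $h\ge1/8$. By connectedness only one of these types occurs. Convergence to the shelf is impossible, since $h$ does not change sign. The solution therefore lies in $\mathcal R'$ for large $x$, and Step 3 applies.

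**Step 5: an arc of solutions leaving the shelf.** Let $M=0$ and work on $(-\infty,0)$. For $\psi\in1+H_0^1$, let $g\in H_0^1$ solve $g-L^2g''=\eta$. For $0\le\beta\le2$ define

$$I_\beta(\psi)=\mathcal N^2+2\beta\int e^{x/L}\eta\,dx,\qquad \mathcal N^2=\int\big(\psi'^2+g^2+L^2g'^2\big)\,dx .$$

Since $I_\beta(|\psi|)=I_\beta(\psi)$, it suffices to minimise over $\psi\ge0$. Testing the equation for $g$ with $1-\psi$ gives

$$\int(1-\psi)^2(1+\psi)\,dx\le\mathcal N\|1-\psi\|_2+L\mathcal N^2 .$$

Hence $\|1-\psi\|_2\le C\mathcal N$ and $\|1-\psi\|_3^3\le C\mathcal N^2$. By Hölder's inequality, $I_\beta\ge\mathcal N^2-C(\mathcal N+\mathcal N^{4/3})$. Minimising sequences are thus bounded in $1+H^1_0$. Along a weakly convergent one, $\eta$ converges weakly in $L^2$, so a minimiser exists.

The Euler–Lagrange equation is (18) with $h=g+\beta e^{x/L}$. The minimiser is positive, tends to the shelf as $x\to-\infty$, and has $h(0)=\beta$.

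It is unique by the standard convexity in $\psi^2$ [16]. Indeed, for $\psi=\sqrt{(\psi_1^2+\psi_2^2)/2}$ one has $\psi'^2\le(\psi_1'^2+\psi_2'^2)/2$, while $g$ is affine in $\psi^2$ and enters $I_\beta$ strictly convexly.

If $\beta_j\to\beta$, uniqueness gives weak convergence of the minimisers, and the minimum values converge. So $\psi'$ converges strongly in $L^2$ and $g$ in $H^1$. Then $\psi$ and $h$ converge uniformly, as do their derivatives by (18). The minimisers therefore form a continuous arc on the unstable manifold of the shelf, which starts from the shelf at $\beta=0$.

Continue these solutions to $x>0$. For a small $\beta_0>0$ the solution is close to a growing oscillation of the saddle-focus, so $h<0$ somewhere in $x>0$.

The local unstable manifold depends continuously on $M$. For small $M$ there is thus still an arc of solutions leaving the shelf, parametrised by $\beta\in[\beta_0,2]$, with three properties:

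- $h(0)>0$ for every $\beta$;
- $h<0$ somewhere in $x>0$ when $\beta=\beta_0$;
- $h(0)>1$ when $\beta=2$.

**Step 6: shooting.** Let $\mathcal A$ be the set of $\beta$ for which $h<0$ somewhere in $x>0$. Let $\mathcal B$ be the set for which $h>0$ on some $[0,x_1]$ and $h(x_1)>1$. Both sets are open and non-empty.

They are disjoint, because $h''>0$ wherever $h>1$, so a solution which rises from the shelf through $h=1$ keeps rising. Some $\beta$ therefore lies in neither set. Its solution has $h\ge0$ for $x>0$.

Suppose that $h(x_0)=0$ for some $x_0>0$. Then $y(x_0)=0$, and (19) gives $\psi'=iM\psi$ at $x_0$. The reflection $\psi(x)\mapsto\bar\psi(2x_0-x)$, combined with a constant phase change, preserves these Cauchy data. So $h$ is even about $x_0$. But $h$ takes negative values as $x\to-\infty$, which would put $\beta$ in $\mathcal A$.

Hence $h>0$ for $x\ge0$, and $h\le1$ since $\beta\notin\mathcal B$. The solution is global, as $h$ is bounded, and it is trapped on $[0,\infty)$. By Step 4 it tends to the periodic wave.

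For large $L$ and small $M$, the exact wavetrain of Section 4 has $h\approx2/3$ and is trapped on $\mathbb R$. By uniqueness it is this periodic wave. This proves (a). ∎

### Consequences

For $\nu=200$, $q=2$ and $u_-=1$, the threshold (17) has $u_i=0.619$ and $L=4.38$. Part (a) therefore covers the parameters of [10].

On the branch (13), $M^2=4t^2/(3+t^2)$. For large $\nu$, exact profiles thus exist for an open interval of $u_+/u_-$ which contains both TDSWs and VDSWs. On the other hand, part (b) confines profiles with integrable tails to

$$\frac{4t^2}{3+t^2}\le\frac1L-\frac1{4L^2}. \tag{23}$$

With (16), this gives approximately $0.08\le u_+\le0.47$ at $\nu=200$. The observed upper limit $0.44$ of the TDSW regime [10] lies just inside this range. For $u_+$ below about $0.08$, the front cannot be a steady profile with an integrable tail.

Condition (23) also gives $t=O(\nu^{-1/4})$. The range of steady Whitham shocks therefore contracts to the point (17) as $\nu\to\infty$. The regime boundaries of [10] for steady shocks cannot be independent of $\nu$.

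## 7 Conclusions

The resonant nematic wavetrain is, to leading order in $1/\nu$, the interference pattern of two beams which share a mean refractive index. This gives finite amplitude modulation equations in Riemann invariant form and answers the question raised in [10]. The TDSW and VDSW are the two halves of one explicit solution, distinguished by the direction of the flux through the shock. The solution needs no input from simulations and accounts for the modulational stability of the resonant wavetrain. Near the vacuum threshold, its Whitham shock is an exact travelling wave of the nematic equations.

The three small jump regimes of [10] have not been treated. The profile theorem does not determine $M_0$, and (23) is only a necessary condition. The dynamical stability of the profiles, and the convergence of the step solution to the modulation solution, remain open.
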